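\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\VV}{\mathscr{V}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\pconf}{\mathrm{PConf}}
\newcommand{\Sing}{\mathrm{Sing}}

\title[The universal smooth hypersurface]{A short computation of the stable
cohomology of the universal smooth hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
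I.~Banerjee determined the rational cohomology of the universal smooth degree
$d$ hypersurface in $\PP^n$ in degrees up to $\frac{d-1}{2}$, assuming
$d\ge 4n+1$. We give a short proof that works for all $d\ge 3$. A Chern class
calculation produces the stable classes, and one exact sequence of sheaves
shows that there are no others.
\end{abstract}

\maketitle

\section{Introduction}

Write $V_{d,n}$ for the space of complex forms of degree $d$ in $n+1$
variables, and $Z(f)\subseteq\PP^n$ for the zero scheme of a form $f$. The
smooth hypersurfaces make up an open set $U_{d,n}\subseteq\PP(V_{d,n})$, over
which lies the \emph{universal smooth hypersurface}
$$U_{d,n}^*:=\{([f],p)\in U_{d,n}\times\PP^n \mid p\in Z(f)\}.$$
Let $\LL$ be the relative canonical bundle of $U_{d,n}^*\to U_{d,n}$. Unless
other coefficients are shown, cohomology is taken with coefficients in $\QQ$.
The purpose of this paper is to give a simple proof of the following theorem
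of I.~Banerjee \cite{B}.

\begin{thm}\label{m1}
Let $n\ge1$ and $d\ge3$, and let $x$ have degree $2$. There is an injective
map of graded algebras
$$\phi:\HH^*(\PGL_{n+1}(\CC))\otimes\QQ[x]/(x^n)\hookrightarrow
\HH^*(U_{d,n}^*)$$
with the following properties.
\begin{enumerate}
\item If $d\ne n+1$, then $\phi(x)=c_1(\LL)$.
\item The map $\phi$ is an isomorphism in degrees $\le\frac{d-1}{2}$.
\end{enumerate}
\end{thm}

There are versions of the theorem for equations and for moduli. Let
$X_{d,n}\subseteq V_{d,n}$ consist of the forms that define smooth
hypersurfaces, and put
$$X_{d,n}^*:=\{(f,p)\in X_{d,n}\times\PP^n\mid p\in Z(f)\},\qquad
M_{d,n}^*:=X_{d,n}^*/\GL_{n+1}(\CC).$$

\begin{thm}\label{main}
Let $n\ge1$ and $d\ge3$, and let $x$ have degree $2$. There are injective maps
of graded algebras
\begin{enumerate}
\item $\psi:\HH^*(\GL_{n+1}(\CC))\otimes\QQ[x]/(x^n)\hookrightarrow
\HH^*(X_{d,n}^*)$,
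\item $\varphi:\QQ[x]/(x^n)\hookrightarrow\HH^*(M_{d,n}^*)$,
\end{enumerate}
and both are isomorphisms in degrees $\le\frac{d-1}{2}$.
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{B}, where surjectivity requires the
extra hypothesis $d\ge4n+1$. The embeddings are stated there for all $d\ge1$
and constructed for $d>n+1$. The exceptions $d\le2$ and $d=n+1$ made above are
necessary; see Remark \ref{sharp}.

\smallskip\noindent\textbf{The stable classes and earlier work.}
The even generator is a nonzero multiple of the hyperplane class at the marked
point. The odd generators come from the unmarked space $X_{d,n}$. Peters and
Steenbrink \cite{PS} showed that $\HH^*(\GL_{n+1}(\CC))$ is a tensor factor of
$\HH^*(X_{d,n})$, and Tommasi \cite{T} showed that it is all of
$\HH^*(X_{d,n})$ in degrees below $\frac{d+1}{2}$. Das \cite{D} treated marked
cubic surfaces.

We know of two earlier computations of the stable cohomology of $X_{d,n}^*$.
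The one in \cite{B} builds a Vassiliev resolution \cite{V} with a specially
chosen topology. It evaluates the resulting spectral sequence using Tommasi's
theorem and Schubert cells, and it settles the remaining differentials by
comparing three fibre bundles. Aumonier and Das \cite{AD} allow any smooth
projective ambient variety and several marked points. They use an
$h$-principle, microfibrations and rational models, and in our situation they
obtain the degrees below $\frac{d-5}{2}$.

\smallskip\noindent\textbf{Method of proof.}
As in \cite{B}, we play a lower bound against an upper bound, and we avoid
twisted coefficients by recording the marked point and the derivative of $f$
there. The lower bound comes from two nowhere vanishing sections: the gradient
of $f$ on $\PP^n$, and the derivative of $f$ at the marked point. For the upper
bound we allow $f$ to be singular away from the marked point, and we resolve
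the constant sheaf on $X_{d,n}^*$ by alternating functions of the singular
points. The terms of this resolution have exactly the Betti numbers given by
the lower bound, so none of its differentials has to be examined. Beyond
standard algebraic topology, the proof of the two theorems quotes only the
stability of smooth hypersurfaces in geometric invariant theory. In particular
it uses no result from \cite{AD,B,PS,T,V}.

The individual tools have precedents. The alternating resolution for a finite
map goes back to Goryunov and Mond \cite{GM}. Resolutions of this kind were
applied to spaces of unmarked smooth sections by O.~Banerjee \cite{OB} and by
Das and Howe \cite{DH}. Lemma \ref{sign}, and the truncation at forms with many
singular points, are also in the spirit of those two papers and of \cite{T,V}.
The space $B$ of Section \ref{lower} and its Euler class appear in \cite{AD}.
Proposition \ref{split} is the theorem of \cite{PS}, proved here with
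equivariant Chern classes; see \cite{FV,RW} for related calculations. What we
add is the observation that running the resolution on the whole marked space,
with the marked point free to move, gives a sharp bound at once and in the full
range.

Let $\VV$ be the local system on $X_{d,n}$ formed by the primitive parts of the
groups $\HH^{n-1}(Z(f))$. The theorems have the following consequence, whose
first part recovers Tommasi's theorem in our range.

\begin{cor}\label{twisted}
Let $n\ge1$ and $d\ge3$. Then $\HH^k(X_{d,n})\cong\HH^k(\GL_{n+1}(\CC))$ for
$k\le\frac{d-1}{2}$, and $\HH^k(X_{d,n};\VV)=0$ for $k+n-1\le\frac{d-1}{2}$.
\end{cor}

In \cite[Corollary 1.3]{B} the vanishing is stated for $k<\frac{d-1}{2}$. Since
$\HH^k(X_{d,n};\VV)$ contributes to $\HH^{k+n-1}(X_{d,n}^*)$, the range above is
the one that follows from Theorem \ref{main}, and we claim only that range.

\section{A lower bound on the cohomology}\label{lower}

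From now on $n\ge1$ and $d\ge3$ are fixed, and we drop the subscripts $d,n$. We
write $P(Y)=\sum_i\dim\HH^i(Y)\,t^i$ and compare such series coefficient by
coefficient. Recall that
$$P(\GL_{n+1}(\CC))=(1+t)(1+t^3)\cdots(1+t^{2n+1}).$$

Let $G=\SL_{n+1}(\CC)$. Smooth hypersurfaces of degree at least $3$ are stable,
so $G$ acts properly on $U$ \cite[Propositions 4.1, 4.2 and Corollary
2.5]{MFK}. It therefore acts properly, with finite stabilizers, on $U^*$. The
orbit space is $M^*$, and consequently rational equivariant cohomology computes
its cohomology: $\HH^*(M^*)=\HH^*_G(U^*)$.

Let $h$ and $u$ be the equivariant first Chern classes of
$\OO(1)=\OO_{\PP^n}(1)$ and of $\OO_U(1)$. Let $c_j$ be the equivariant Chern
classes of the standard representation $E=\CC^{n+1}$, so that $c_0=1$ and
$c_1=0$. We use the same letters for the pullbacks of these classes.

\begin{lem}\label{chern}
In $\HH^*_G(U)$ we have $u=0$ and $c_j=0$ for all $j\ge1$.
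\end{lem}

\begin{proof}
By the projective bundle formula, $\HH_G^*(U\times\PP^n)$ is a free
$\HH_G^*(U)$-module with basis $1,h,\dots,h^n$, and
\begin{equation}\label{rel1}
\sum_{j=0}^{n+1}c_j\,h^{n+1-j}=0.
\end{equation}
The gradient of $f$ at $w\in E$ is linear in $f$ and homogeneous of degree
$d-1$ in $w$. It thus defines an invariant section of
$E^\vee\otimes\OO_U(1)\otimes\OO(d-1)$ over $U\times\PP^n$. This section has no
zeros, because $Z(f)$ is smooth. So the top Chern class of the bundle vanishes:
\begin{equation}\label{rel2}
\sum_{j=0}^{n+1}(-1)^jc_j\,\bigl(u+(d-1)h\bigr)^{n+1-j}=0.
\end{equation}
Subtract $(d-1)^{n+1}$ times \eqref{rel1} from \eqref{rel2}. The result has
degree at most $n$ in $h$, so all its coefficients are zero. The coefficient of
$h^n$ is $(n+1)(d-1)^nu$, whence $u=0$. For $j\ge1$ the coefficient of
$h^{n+1-j}$ is then
$$\bigl((-1)^j(d-1)^{n+1-j}-(d-1)^{n+1}\bigr)c_j,$$
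and the numerical factor is nonzero since $d-1\ge2$.
\end{proof}

\begin{prop}\label{split}
There are isomorphisms of graded $\HH^*(M^*)$-algebras
$$\HH^*(U^*)\cong\HH^*(\PGL_{n+1}(\CC))\otimes\HH^*(M^*),\qquad
\HH^*(X^*)\cong\HH^*(\GL_{n+1}(\CC))\otimes\HH^*(M^*).$$
\end{prop}

\begin{proof}
Let $K$ be $G$ or $\CC^*$. Then $\HH^*(K)$ is an exterior algebra on odd
classes which, in any principal $K$-bundle, transgress to the Chern classes
\cite{Bo}. If the Chern classes vanish, these generators extend to the total
space. The extensions anticommute, so they define an algebra map from
$\HH^*(K)$. By Leray--Hirsch, the cohomology algebra of the total space is then
the tensor product of $\HH^*(K)$ with that of the base.

By Lemma \ref{chern} this applies to the $G$-bundle
$EG\times U^*\to EG\times_GU^*$. It also applies to the $\CC^*$-bundle
$X^*\to U^*$, whose Chern class is $-u$. To conclude, note that
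$\HH^*(\PGL_{n+1}(\CC))\cong\HH^*(G)$ and
$\HH^*(\GL_{n+1}(\CC))\cong\HH^*(\CC^*)\otimes\HH^*(G)$.
\end{proof}

Let $B$ be the complement of the zero section in the vector bundle
$\Omega^1_{\PP^n}(d)$. If $f(p)=0$, the derivative $df_p$ is a well defined
vector in the fibre of this bundle at $p$. Hence $(f,p)\mapsto(p,df_p)$ is a
map $X^*\to B$ over $\PP^n$.

\begin{lem}\label{gysin}
We have $h^n=0$ in $\HH^*(B)$, and $P(B)=(1+t^{2n+1})\,P(\PP^{n-1})$.
\end{lem}

\begin{proof}
Since $c(\Omega^1_{\PP^n})=(1-h)^{n+1}$, the Euler class of
$\Omega^1_{\PP^n}(d)$ is
$$\sum_{i=0}^n(-1)^i\binom{n+1}{i}d^{\,n-i}\,h^n
=\frac{(d-1)^{n+1}+(-1)^n}{d}\,h^n\ne0.$$
Multiplication by this class on $\HH^*(\PP^n)$ has cokernel $\QQ[h]/(h^n)$ and
kernel spanned by $h,\dots,h^n$. By the Gysin sequence, $\HH^*(B)$ is an
extension of the kernel, shifted up by $2n-1$, by the cokernel.
\end{proof}

\begin{prop}\label{atleast}
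The class $h$ generates a subalgebra of $\HH^*(M^*)$ isomorphic to
$\QQ[x]/(x^n)$, and $c_1(\LL)=(d-n-1)h$.
\end{prop}

\begin{proof}
By Lemma \ref{gysin}, $h^n$ vanishes in $\HH^*(X^*)$. By Proposition
\ref{split} it therefore vanishes in $\HH^*(M^*)$. On the other hand
$h^{n-1}\ne0$, since its integral over a fibre $Z(f)$ is $d$. Finally, $U^*$ is
cut out of $U\times\PP^n$ by an invariant section of $\OO_U(1)\otimes\OO(d)$.
Adjunction gives $c_1(\LL)=u+(d-n-1)h$, and $u=0$.
\end{proof}

\section{The space $A$ and the alternating resolution}

Put $N=\lfloor\frac{d-1}{2}\rfloor$. For $f\in V$, let
$\Sing(f)\subseteq\PP^n$ be the set of points at which the $1$-jet of $f$
vanishes. We regard $X^*$ as an open subset of
$$A:=\{(f,p)\in V\times\PP^n\mid f(p)=0,\ p\notin\Sing(f)\},$$
and we set $a=\dim V+n-1$. Write $\pconf_k(Y)$ for the space of ordered
$k$-tuples of distinct points of $Y$. For $k\ge0$ define
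\begin{align*}
Y_k&:=\{(f,p,y)\mid (f,p)\in A,\ y\in\Sing(f)^k\},\\
W_k&:=\{(f,p,y)\mid (f,p)\in A,\ y\in\pconf_k(\Sing(f))\},\\
C_k&:=\{(p,\xi,y)\mid (p,\xi)\in B,\ y\in\pconf_k(\PP^n-p)\}.
\end{align*}
Thus $Y_k$ is closed in $A\times(\PP^n)^k$, $W_k$ is open in $Y_k$, and
$Y_0=W_0=A$. The symmetric group $S_k$ acts on these varieties by permuting the
entries of $y$. A superscript $-$ denotes the direct summand of a vector space
or sheaf on which $S_k$ acts by the sign character. All dimensions of varieties
are complex dimensions.

\begin{lem}\label{interp}
\leavevmode
\begin{enumerate}
\item For $k\le N$, the equivariant map $W_k\to C_k$,
$(f,p,y)\mapsto(p,df_p,y)$, is a bundle of affine spaces, and $W_k$ is smooth
of dimension $a-k$.
\item $\dim W_{N+1}\le a-N-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The $1$-jets of a form in $V$ at $r\le N+1$ distinct points $z_1,\dots,z_r$ can
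be prescribed arbitrarily. To see this, fix $i$, and for $j\ne i$ choose a
linear form $\ell_j$ that vanishes at $z_j$ but not at $z_i$. The product
$\prod_{j\ne i}\ell_j^2$ has degree at most $2N\le d-1$. Its multiples of
degree $d$ have zero $1$-jet at each $z_j$ with $j\ne i$, and they realize
every $1$-jet at $z_i$. So evaluation of $1$-jets is a surjection of vector
bundles over $\pconf_r(\PP^n)$, from the trivial bundle $V$ to a bundle of rank
$r(n+1)$.

For (1), take $r=k+1$ and the points $p,y_1,\dots,y_k$. We see that
$W_k\to C_k$ is an affine bundle of rank $\dim V-(k+1)(n+1)$. Its base is
smooth of dimension $2n+kn$, and these two numbers add up to $a-k$.

For (2), take $r=N+1$ and the points $y_1,\dots,y_{N+1}$ alone. The pairs
$(f,y)$ with $y\in\pconf_{N+1}(\Sing(f))$ form a vector bundle over
$\pconf_{N+1}(\PP^n)$ of total dimension $\dim V-N-1$. A point of $W_{N+1}$
consists of such a pair, with $f\ne0$, and a point $p$ of the
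$(n-1)$-dimensional set $Z(f)$.
\end{proof}

\begin{lem}\label{sign}
Let $S_k$ act on a variety $Y$, and let $\Delta$ be the set of points fixed by
some transposition. Then $\HH_c^*(Y-\Delta)^-\cong\HH_c^*(Y)^-$.
\end{lem}

\begin{proof}
Let $q:\Delta\to\Delta/S_k$ be the orbit map, so that
$\HH_c^*(\Delta)^-=\HH_c^*(\Delta/S_k;(q_*\QQ)^-)$. A stalk of $(q_*\QQ)^-$
consists of the functions on an orbit that transform by the sign. Such a
function vanishes at every point fixed by a transposition, so it is zero. Hence
$\HH_c^*(\Delta)^-=0$, and the long exact sequence of the pair $(Y,\Delta)$
finishes the proof.
\end{proof}

The next inequality is the main step.

\begin{prop}\label{key}
For $m\le N$ we have
$$\dim\HH^m(X^*)\le\sum_{k=0}^N\dim\HH^{m-k}(W_k)^-.$$
\end{prop}

\begin{proof}
We first discard the forms with more than $N$ singular points. Let
$T\subseteq A$ be the Zariski closure of the image of $W_{N+1}$. It misses the
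open set $X^*$, and $\dim T\le a-N-1$ by Lemma \ref{interp}. Put $A'=A-T$, and
let $Y_k'$ and $W_k'$ be the parts of $Y_k$ and $W_k$ lying over $A'$. For
$k\le N$ we have
$$\dim(W_k-W_k')\le a-N-1.$$
Indeed, the points of $W_k$ at which $\Sing(f)$ has more than $N$ elements
(possibly infinitely many) form the image of the forgetful map
$W_{N+1}\to W_k$. The other points of $W_k-W_k'$ form a constructible set that
maps to $T$ with finite fibres. It follows that $\HH_c^i(W_k-W_k')=0$ for
$i>2a-2N-2$, and so
\begin{equation}\label{excise}
\HH_c^j(W_k')^-\cong\HH_c^j(W_k)^-\qquad\text{for }j\ge2a-2N.
\end{equation}

Over $A'$ the set $\Sing(f)$ has at most $N$ elements. The projection
$\rho_k:Y_k'\to A'$ is therefore proper with finite fibres. Let
$\FF_k=(\rho_{k*}\QQ)^-$. Using Lemma \ref{sign} we get
\begin{equation}\label{terms}
\HH_c^*(A';\FF_k)=\HH_c^*(Y_k')^-\cong\HH_c^*(W_k')^-.
\end{equation}
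The stalk of $\FF_k$ at $(f,p)$ is the space of alternating functions
$\Sing(f)^k\to\QQ$. In particular $\FF_0=\QQ$, and $\FF_k=0$ for $k>N$. The
alternating sum of the pullbacks along the $k+1$ forgetful maps
$Y'_{k+1}\to Y'_k$ is a map $\FF_k\to\FF_{k+1}$, given on stalks by the usual
simplicial coboundary. If $\iota:X^*\to A'$ is the inclusion, the sequence
$$0\to\iota_!\QQ\to\FF_0\to\FF_1\to\dots\to\FF_N\to0$$
is exact. At a point of $X^*$ it reads $0\to\QQ\to\QQ\to0$. At any other point
it is the augmented cochain complex of the simplex whose vertex set is the
nonempty finite set $\Sing(f)$.

Breaking the sequence into short exact sequences and using \eqref{terms}, we
obtain
$$\dim\HH_c^{2a-m}(X^*)\le\sum_{k=0}^N\dim\HH_c^{2a-m-k}(W_k')^-.$$
Since $m+k\le2N$, we may replace $W_k'$ by $W_k$ by \eqref{excise}. Now $X^*$
and $W_k$ are smooth of dimensions $a$ and $a-k$, and $S_k$ preserves
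orientations. Poincar\'e duality turns the inequality into the one claimed.
\end{proof}

\section{Computation}

It remains to estimate the right hand side of Proposition \ref{key}. For a
space $Y$ with an action of $S_k$, write
$P^-(Y)=\sum_i\dim\HH^i(Y)^-\,t^i$.

\begin{prop}\label{atmost}
In degrees $\le N$ we have $P(X^*)\le P(\GL_{n+1}(\CC))\,P(\PP^{n-1})$.
\end{prop}

\begin{proof}
Let $Q$ be the complement of a point in $\PP^n$. It deformation retracts onto a
hyperplane, so $\HH^*(Q)$ has one basis element in each of the degrees
$0,2,\dots,2n-2$. Lemma \ref{sign}, Poincar\'e duality and the K\"unneth
formula give
$$\HH^*(\pconf_kQ)^-\cong\HH^*(Q^k)^-\cong\textstyle\bigwedge^k\HH^*(Q).$$
Therefore
\begin{equation}\label{product}
\sum_{k\ge0}t^k\,P^-(\pconf_kQ)=\prod_{i=0}^{n-1}(1+t^{2i+1}).
\end{equation}

Let $k\le N$. By Lemma \ref{interp}, $P^-(W_k)=P^-(C_k)$. The projection
$C_k\to B$ is the pullback of the fibre bundle $\pconf_{k+1}(\PP^n)\to\PP^n$.
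Its fibre is $\pconf_kQ$, and its monodromy is trivial because $\PP^n$ is
simply connected. The group $S_k$ acts fibrewise, and the sign part of the
$E_2$ page of the Serre spectral sequence gives
$$P^-(W_k)\le P(B)\,P^-(\pconf_kQ).$$
Combining this with Proposition \ref{key}, \eqref{product} and Lemma
\ref{gysin}, we find that in degrees $\le N$
\begin{align*}
P(X^*)\le\sum_{k=0}^Nt^k\,P^-(W_k)
&\le P(\PP^{n-1})\,(1+t^{2n+1})\prod_{i=0}^{n-1}(1+t^{2i+1})\\
&=P(\PP^{n-1})\,P(\GL_{n+1}(\CC)).\qedhere
\end{align*}
\end{proof}

\section{Comparing the two bounds}

\begin{proof}[Proof of Theorems \ref{m1} and \ref{main}]
Set $\varphi(x)=c_1(\LL)=(d-n-1)h$ if $d\ne n+1$, and $\varphi(x)=h$ if
$d=n+1$. By Proposition \ref{atleast} this defines an injective algebra map
$\varphi:\QQ[x]/(x^n)\to\HH^*(M^*)$. Using the two isomorphisms of Proposition
\ref{split}, define $\phi$ and $\psi$ to be $\mathrm{id}\otimes\varphi$. They
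are injective algebra maps, and $\phi(x)=c_1(\LL)$ when $d\ne n+1$.

The source of $\psi$ has Poincar\'e polynomial
$P(\GL_{n+1}(\CC))\,P(\PP^{n-1})$. By Proposition \ref{atmost}, the injective
map $\psi$ is an isomorphism in degrees $\le N$. Its cokernel is
$\HH^*(\GL_{n+1}(\CC))\otimes\operatorname{coker}\varphi$, so
$\operatorname{coker}\varphi$ vanishes in degrees $\le N$. The same then holds
for
$\operatorname{coker}\phi=\HH^*(\PGL_{n+1}(\CC))\otimes
\operatorname{coker}\varphi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{twisted}]
The Leray spectral sequence of a smooth projective morphism degenerates
rationally at $E_2$ \cite{De}. Apply this to $X^*\to X$. By the Lefschetz
theorems, the cohomology of the fibres is the direct sum of the constant
systems spanned by $1,h,\dots,h^{n-1}$ and of $\VV$ in degree $n-1$. Hence
$$P(X^*)=P(X)\,P(\PP^{n-1})+\sum_k\dim\HH^k(X;\VV)\,t^{k+n-1}.$$
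The proof of Proposition \ref{split} applies equally to $U$ and $X$, and it
shows that $P(X)\ge P(\GL_{n+1}(\CC))$. By Proposition \ref{atmost}, this
inequality is an equality in degrees $\le N$, and the sum has no terms in
those degrees.
\end{proof}

\begin{rem}\label{sharp}
The map $\phi$ cannot exist for $d\le2$. If $d=1$, then $U^*$ is a
$\PP^{n-1}$-bundle over $\PP^n$ and has no odd cohomology. If $d=2$, then $U$
is affine of dimension $n(n+3)/2$, so $\HH^*(U^*)$ vanishes above degree
$n(n+3)/2+2(n-1)$. The source of $\phi$, however, is nonzero in the larger
degree $n(n+2)+2(n-1)$. Finally, if $d=n+1\ge3$, then $c_1(\LL)=0$ by
Proposition \ref{atleast}, so no embedding sends $x$ to $c_1(\LL)$.
\end{rem}

\begin{thebibliography}{MFK}

\bibitem[AD]{AD} A.~Aumonier and R.~Das, \emph{Homological stability for the
space of hypersurfaces with marked points}, arXiv:2312.03355.

\bibitem[B]{B} I.~Banerjee, \emph{Stable cohomology of the universal degree $d$
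hypersurface in $\PP^n$}, Algebr. Geom. Topol. \textbf{23} (2023), 3071--3088.
Our references are to the preprint, arXiv:2007.05425.

\bibitem[OB]{OB} O.~Banerjee, \emph{Filtration of cohomology via symmetric
semisimplicial spaces}, arXiv:1909.00458.

\bibitem[Bo]{Bo} A.~Borel, \emph{Sur la cohomologie des espaces fibr\'es
principaux et des espaces homog\`enes de groupes de Lie compacts}, Ann. of
Math. (2) \textbf{57} (1953), 115--207.

\bibitem[D]{D} R.~Das, \emph{Cohomology of the universal smooth cubic surface},
arXiv:1902.00737.

\bibitem[DH]{DH} R.~Das and S.~Howe, \emph{Cohomological and motivic
inclusion-exclusion}, arXiv:2204.04165.

\bibitem[De]{De} P.~Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de
d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35}
(1968), 107--126.

\bibitem[FV]{FV} D.~Fulghesu and A.~Vistoli, \emph{The Chow ring of the stack
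of smooth plane cubics}, arXiv:1606.06052.

\bibitem[GM]{GM} V.~Goryunov and D.~Mond, \emph{Vanishing cohomology of
singularities of mappings}, Compositio Math. \textbf{89} (1993), 45--80.

\bibitem[MFK]{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan, \emph{Geometric
invariant theory}, 3rd ed., Springer, 1994.

\bibitem[PS]{PS} C.~A.~M.~Peters and J.~H.~M.~Steenbrink, \emph{Degeneration of
the Leray spectral sequence for certain geometric quotients}, Mosc. Math. J.
\textbf{3} (2003), 1085--1095.

\bibitem[RW]{RW} O.~Randal-Williams, \emph{Miller--Morita--Mumford classes
vanish on the moduli space of hypersurfaces}, note available from its author's
web page.

\bibitem[T]{T} O.~Tommasi, \emph{Stable cohomology of spaces of non-singular
hypersurfaces}, Adv. Math. \textbf{265} (2014), 428--440.

\bibitem[V]{V} V.~A.~Vassiliev, \emph{How to calculate homology groups of
spaces of nonsingular algebraic projective hypersurfaces}, Proc. Steklov Inst.
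Math. \textbf{225} (1999), 121--140.

\end{thebibliography}

\end{document}
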